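\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deft}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Es}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Geometric control of the Vlasov--Poisson system by localized collisions}
\author{Claude}
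\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear Boltzmann equation on $\T^d$, $d\ge2$, coupled with the Poisson equation, when collisions occur only in an open set $\omega$. For a prescribed force, Han-Kwan and L\'eautaud proved that all solutions relax if and only if almost every characteristic meets $\omega$. We show that for a self-consistent force the role of the characteristics is taken by hyperplanes.

The first result concerns a plasma of arbitrary finite free energy, in an arbitrary external potential. If every hyperplane meets $\omega$, then the field approaches fields of steady states, unless $\omega$ empties. This holds even when a positive mass of particles never collides. For a general $\omega$, at most finitely many plane waves keep oscillating. The second result concerns the uniform Maxwellian. It is nonlinearly asymptotically stable if every hyperplane meets $\omega$, with decay $t^{-m}$ if every affine subspace of codimension $m-1$ does. It is not asymptotically stable, however weak the coupling, if some hyperplane stays away from $\omega$.
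\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the large time behavior of the system
\begin{equation}\label{VPB}
\left\{
\begin{aligned}
&\pa_t f+v\cdot\na_x f-\na_x(V+\phi)\cdot\na_v f=\sigma(x)\,(\rho\Mc-f),\\
&-\Delta\phi=\gamma(\rho-1),\qquad \rho=\int_{\R^d}f\,dv,\qquad \int_{\T^d}\phi\,dx=0,
\end{aligned}
\right.
\end{equation}
for $x\in\T^d=\R^d/\Z^d$, $v\in\R^d$ and $d\ge2$. The distribution function $f$ has total mass one, and $\Mc(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. This is the relaxation time model for charge carriers in a semiconductor or in a weakly ionized gas. The external potential $V$ can account for a doping profile. A positive $\gamma$ is the inverse square of the Debye length, and a negative $\gamma$ describes gravitation. We make two assumptions throughout.

\smallskip
\noindent{\bf A1.} The potential $V$ is smooth. The collision frequency $\sigma$ is Lipschitz, nonnegative and not identically zero.

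\noindent{\bf A2.} The coupling constant satisfies $\gamma\neq0$ and $\gamma>-4\pi^2$ (the Jeans stability condition).
\smallskip

Collisions take place only in the open set
\[
\omega:=\{x\in\T^d,\ \sigma(x)>0\}.
\]
Outside $\omega$, \eqref{VPB} is the collisionless Vlasov--Poisson system.

For $\gamma=0$ the equation is linear, and belongs to the class treated by Han-Kwan and L\'eautaud \cite{HKL}. They proved that every solution tends to a stationary one if and only if almost every characteristic of $|v|^2/2+V$ enters the collision region. This is their almost everywhere infinite time Geometric Control Condition (a.e.i.t.\ GCC). They also characterized exponential convergence by a uniform condition, in the spirit of \cite{BLR,Leb}. Both criteria refer to a flow known in advance. For $\gamma\ne0$ the solution itself decides which particles reach $\omega$, and it can build its own traps. This raises two questions.

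\smallskip
\noindent$\bullet$ {\bf P1.} What becomes of an arbitrary solution of \eqref{VPB}?

\noindent$\bullet$ {\bf P2.} For $V=0$, which sets $\omega$ make $\Mc$ asymptotically stable, and at what rate?
\smallskip

The linear theory of degenerate collisions goes back to Desvillettes and Salvarani \cite{DS} and to Bernard and Salvarani \cite{BS1,BS2}. After \cite{HKL}, it was made quantitative by Evans and Moyano \cite{EM} and by Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM}; see also \cite{Ber,LMK}. In these works the force is given. When the force is self-consistent, the relaxation results known to us require collisions everywhere: see \cite{DD,BD} for large data and \cite{HT,HR,GH,Bed} for perturbative regimes. With no collisions at all, small analytic perturbations of $\Mc$ undergo Landau damping \cite{MV}, whereas in low regularity there are steady waves arbitrarily close to $\Mc$ \cite{BGK,LZ}.

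The work closest to {\bf P1} is that of Ben Abdallah and Dolbeault \cite{BAD}, on collisionless plasmas injected through the boundary of a domain. They showed that large time limits have a prescribed boundary trace. They could deduce that these limits are stationary only in dimension one, under very strong regularity assumptions. The obstacle, there as here, is a nonlinear unique continuation problem: the entropy gives no information on the particles that stay away from the dissipative region.

We solve this unique continuation problem for $d\ge2$, at the regularity given by the free energy, under a geometric condition on $\omega$. The same condition answers {\bf P2}. The coupling turns out to change the linear picture in two opposite ways. It damps the oscillations of trapped particles, so that the a.e.i.t.\ GCC is no longer necessary for the density to become stationary. It also creates traps, so that the a.e.i.t.\ GCC is no longer sufficient for stability.

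\section{Overview of the paper}

\subsection{Some definitions}

\subsubsection{Geometric definitions}
A \emph{flat} of codimension $j$ is the image in $\T^d$ of an affine subspace of $\R^d$ of codimension $j$. A \emph{hyperplane} is a flat of codimension one.

\begin{deft}
We say that $\omega$ satisfies $(\mathrm C_j)$ if it meets every flat of codimension $j$. We call $(\mathrm C_1)$ the \emph{Hyperplane Control Condition} (HCC). We say that there is a \emph{collisionless slab} if some hyperplane lies at positive distance from $\omega$.
\end{deft}

A hyperplane that is not orthogonal to a nonzero integer vector is dense. Only the hyperplanes $\{k\cdot x=c \bmod 1\}$, with $k\in\Z^d$ primitive, can therefore miss $\omega$. We set
\[
\Kc:=\{k\in\Z^d\setminus\{0\},\ \text{some hyperplane orthogonal to $k$ misses }\omega\},
\]
so that HCC means $\Kc=\emptyset$. For primitive $k$, the hyperplane $\{k\cdot x=c\}$ passes within $1/(2|k|)$ of every point. Hence, for every $\omega$, the set $\Kc$ is contained in finitely many lines.

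\subsubsection{Solutions and norms}
For $\gamma>0$, the free energy and its dissipation are
\[
\Fc(f)=\iint f\log\frac f\Mc\,dv\,dx+\int V\rho\,dx+\frac1{2\gamma}\int|\na\phi|^2dx,
\qquad
D(f)=\iint\sigma f\log\frac f{\rho\Mc}\,dv\,dx .
\]
The lowest free energy of a state with no particles in $\omega$ is
\[
\Fc_\omega:=\inf\Big\{\Fc(\rho\Mc),\ \rho\ge0,\ \int\rho=1,\ \rho=0\text{ on }\omega\Big\}\in(-\infty,+\infty].
\]

\begin{deft}\label{def-sol}
A \emph{free energy solution} of \eqref{VPB} is a nonnegative function $f$ of mass one, weakly continuous from $\R^+$ to $L^1$, with the following properties.
\begin{enumerate}
\item For all $t\geq0$, $\Fc(f(t))+\int_0^tD(f)\,ds\le\Fc(f_0)<\infty$.
\item $\pa_t\rho+\dv j=0$, where $j=\int vf\,dv$.
\item For all $\beta\in C^1(\R^+)$ with $\beta'$ compactly supported in $(0,\infty)$, in the sense of distributions,
\begin{equation}\label{renorm}
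\big(\pa_t+v\cdot\na_x-\na_x(V+\phi)\cdot\na_v\big)\beta(f)=\beta'(f)\,\sigma\,(\rho\Mc-f).
\end{equation}
\end{enumerate}
A \emph{steady state} is a function $f(x,v)\ge0$ of mass one, equal to $\rho\Mc$ on $\omega$, which is an increasing limit of bounded weak solutions $F$ of $v\cdot\na_xF=\na_x(V+\phi)\cdot\na_vF$. Here $\rho$ and $\phi$ are the density and the potential of $f$.
\end{deft}

Every datum of finite free energy gives rise to such a solution; the standard argument is recalled in Appendix~\ref{app-ex}. For perturbations of $\Mc$ we use the norm
\[
\|g\|_*:=\sup_{x,v}\,\langle v\rangle^{d+2}|g(x,v)|,\qquad \langle v\rangle=(1+|v|^2)^{1/2}.
\]

\subsection{Relaxation of large solutions}

Our answer to {\bf P1} makes no assumption on the size of the data, on their regularity, or on the characteristics of $V$.

\begin{thm}\label{thm-large}
Let $\gamma>0$, let $f$ be a free energy solution and let $t_n\to+\infty$. Along a subsequence,
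\[
\rho(t_n+\cdot)\to\rho_*\ \text{ in }L^1_{loc}(\R\times\T^d),\qquad
\na\phi(t_n+\cdot)\to\na\phi_*\ \text{ in }C_{loc}(\R;L^p(\T^d)),\quad 1\le p<2 .
\]
Either $\rho_*=0$ on $\R\times\omega$, or the following statements hold.
\begin{enumerate}[(i.)]
\item For every $k\notin\Kc$, the Fourier coefficient $\widehat\rho_*(t,k)$ does not depend on $t$. In particular $\pa_t\phi_*$ is a finite sum of plane waves $\psi_j(t,k_j\cdot x)$.
\item If $\omega$ satisfies HCC, then $\rho_*$ and $\phi_*$ do not depend on $t$. They are the density and the potential of a steady state, and for some constant $c>0$,
\[
f(t_n+\cdot)\to c\,e^{-V-\phi_*}\Mc\quad\text{in }L^1_{loc}(\R;L^1(\omega\times\R^d)).
\]
\end{enumerate}
The first alternative does not occur if $\Fc(f_0)<\Fc_\omega$.
\end{thm}

Since the sequence $(t_n)$ is arbitrary, we deduce that the field stops oscillating.

\begin{coro}
Assume $\gamma>0$ and HCC. For every free energy solution, every $S>0$ and every $p<2$,
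\[
\Big(\int_t^{t+1}\!\!\int_\omega\rho\,dx\,ds\Big)\ \sup_{|s|\le S}\|\na\phi(t+s)-\na\phi(t)\|_{L^p}\to_{t\to+\infty}0 .
\]
If $\Fc(f_0)<\Fc_\omega$, the first factor can be removed.
\end{coro}

The proof uses fast particles as probes. A limit solution produces no entropy, so every particle that travels from $\omega$ to $\omega$ must return with the energy it had when it left. Consider a very fast beam moving along the wave fronts of the mode $k$. If $k\notin\Kc$, each particle of the beam visits $\omega$ at a very high frequency, and so its energy is frozen. But it also sees the mode $k$ without any averaging, so this mode cannot vary in time. This is the mechanism of Landau damping, carried by the tail of the Maxwellian, and it requires no smallness.

Fast particles are a familiar tool in inverse scattering \cite{EW} and in the control of the Vlasov--Poisson system \cite{Gla}. Our fields are too rough for an argument along individual trajectories. We work instead with the level sets of $f$, as in the kinetic formulation of \cite{LPT}.

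\subsection{Stability of the Maxwellian}

We now take $V=0$ and allow both signs of $\gamma$.

\begin{thm}\label{thm-stab}
Let $V=0$ and $2\le m\le d$, and assume that $\omega$ satisfies $(\mathrm C_{m-1})$. There is $C>0$, and for every $\Lambda\geq1$ there is $\eps_0>0$, such that the following holds. Let $f_0=\Mc+g_0$ have mass one, with
\[
\eps:=\|g_0\|_*\le\eps_0,\qquad\|\na_{x,v}g_0\|_*\le\Lambda .
\]
Then \eqref{VPB} has a unique global solution for which $\|f-\Mc\|_*+\|\na_{x,v}(f-\Mc)\|_*$ is locally bounded in time. For all $t\ge0$, it satisfies $\|f(t)-\Mc\|_*\le C\eps$ and
\begin{equation}\label{rate}
\sup_{x}\int_{\R^d}|f(t,x,v)-\Mc(v)|\,dv+\|\na\phi(t)\|_{L^\infty}\le\frac{C\eps}{(1+t)^m}.
\end{equation}
\end{thm}

\begin{thm}\label{thm-unstab}
Let $V=0$ and assume that there is a collisionless slab. For all small $\delta>0$, there is a smooth positive stationary solution $f_\delta$ of \eqref{VPB}, of mass one and with a nonzero field, such that
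\[
\|f_\delta-\Mc\|_*\le C\delta,\qquad\|\na_{x,v}(f_\delta-\Mc)\|_*\le C .
\]
\end{thm}

Thus HCC is necessary and sufficient for asymptotic stability in this class, apart from the borderline case where some hyperplane misses $\omega$ but all of them meet $\overline\omega$. The exponent in \eqref{rate} is discussed in Section~\ref{sec-lower}.

The threshold has a simple interpretation. Near a flat of codimension $m$ that misses $\omega$, a fraction $t^{-m}$ of the particles has not collided by time $t$. Their field has size $\eps t^{-m}$, and displaces them by $\eps t^{2-m}$ over a time $t$. For $m=1$ this is enough to trap them. The value $m=2$ is critical, and is included in Theorem~\ref{thm-stab}.

We prove Theorem~\ref{thm-stab} with a Volterra equation for the density, as is usual for Landau damping \cite{MV}, written along the characteristics as in \cite{HNR}. Theorem~\ref{thm-unstab} uses the inversion method of Bernstein, Greene and Kruskal \cite{BGK}. Our solutions are Maxwellian on the free orbits, like Schamel's electron holes \cite{Sch}, and have the scaling of the waves of Lin and Zeng \cite{LZ}.

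\subsection{Organization of the paper}
Section~\ref{sec-ex} contains examples and lists what remains open. Part~\ref{part-large} proves Theorem~\ref{thm-large}, and Part~\ref{part-small} proves Theorems~\ref{thm-stab} and~\ref{thm-unstab}. The two parts are independent. Appendix~\ref{app-tools} states two classical results that we use, and Appendix~\ref{app-ex} concerns existence.

\section{Remarks and examples}\label{sec-ex}

\subsection{Comparing HCC with the linear control conditions}
For $V=0$, every nonempty $\omega$ satisfies the a.e.i.t.\ GCC, while the usual GCC requires $\omega=\T^d$ because of particles at rest; see \cite{HKL}. HCC lies strictly between the two. It is not a condition on the size of $\omega$. An arbitrarily thin neighborhood of the $d$ coordinate circles satisfies it, since $x\mapsto k\cdot x$ maps one of these circles onto $\T$. The complement of an arbitrarily thin slab does not.

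Let $\omega$ be the image of the ball $B(0,r)$. An affine subspace of codimension $j$ is a graph over $d-j$ of the coordinates, so it contains a point with $d-j$ integer coordinates. Its distance to $\Z^d$ is therefore at most $\sqrt j/2$, with equality for $\{x_1=\dots=x_j=1/2\}$. Hence $(\mathrm C_j)$ holds exactly when $r>\sqrt j/2$. The Maxwellian is not asymptotically stable for $r<1/2$. It is asymptotically stable for $r>1/2$, with rate $t^{-m}$ as soon as $r>\sqrt{m-1}/2$ and $m\le d$.

\subsection{The coupling is essential in Theorem~\ref{thm-large}}
Let $\omega$ be the complement of a small closed ball centered at $0$, so that HCC holds, and let $V=|x|^2/2$ on that ball. For $\gamma=0$, add to a multiple of $e^{-V}\Mc$ a small off-center cloud of particles trapped in the well. The density is then periodic in time and not constant. Theorem~\ref{thm-large} says that no such oscillation survives when $\gamma>0$, even if the cloud never collides.

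\subsection{About the vacuum alternative}
Fix $\zeta\in C_c^\infty(\omega)$ with integral one. If $\rho=0$ on $\omega$, then $\int\na\phi\cdot\na\zeta=-\gamma$. Consequently
\[
\Fc_\omega\ge\frac{\gamma}{2\|\na\zeta\|_{L^2}^2}-\|V\|_{L^\infty}.
\]
So the condition $\Fc(f_0)<\Fc_\omega$ is not perturbative. Any given datum with $\rho_0=1$ and finite free energy satisfies it once the Debye length is small enough.

\subsection{What is not proved}
In Theorem~\ref{thm-large}, we do not show that the limit is independent of the sequence $(t_n)$, nor that the exceptional plane waves actually occur. The states of Theorem~\ref{thm-unstab} approach $\Mc$ in $C^\alpha$ for every $\alpha<1$, but they are only shown to be bounded in $C^1$. We do not know whether perturbations that are small in a stronger norm can fail to relax when there is a collisionless slab.

\part{Large solutions}\label{part-large}

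In this part $\gamma>0$ and $f$ is a free energy solution.

\section{Preliminary results}

We write $f_n=f(t_n+\cdot)$, and likewise $\rho_n$, $j_n$, $\phi_n$.

\begin{lem}\label{lem-comp}
Along a subsequence, the following hold.
\begin{enumerate}[(a.)]
\item $\na\phi_n\to\na\phi_*$ in $C_{loc}(\R;L^p)$ for $p<2$, and $\pa_t\phi_*\in L^\infty(\R;L^1)$.
\item $\rho_n\to\rho_*$ in $L^1_{loc}(\R\times\T^d)$, and $f_n\to\rho_*\Mc$ in $L^1_{loc}(\R;L^1(\omega\times\R^d))$. Moreover $\pa_t\rho_*=0$ in $\R\times\omega$.
\item The functions $\one_{\lambda<f_n(t,x,v)}$, $\lambda>0$, converge weakly-$\star$ to a function $\chi(t,x,v,\lambda)$. With $U=V+\phi_*$, it satisfies
\begin{equation}\label{eq-chi}
\big(\pa_t+v\cdot\na_x-\na_xU\cdot\na_v\big)\chi=0,\qquad \chi=\one_{\lambda<\rho_*\Mc}\ \text{ for }x\in\omega .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The free energy inequality gives, in the usual way,
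\begin{equation}\label{apriori}
\sup_{t\ge0}\Big(\iint f\,(|v|^2+|\log f|)\,dv\,dx+\|\na\phi\|_{L^2}^2\Big)+\int_0^\infty D(f)\,dt<\infty .
\end{equation}
By the Dunford--Pettis theorem, we may assume that $f_n$ and $vf_n$ converge weakly in $L^1$ on bounded time intervals. Let $\rho_*$ and $j_*$ be the limits of $\rho_n$ and $j_n$. The Csisz\'ar--Kullback--Pinsker inequality at fixed $x$, followed by the Cauchy--Schwarz inequality, gives $\|\sigma(f-\rho\Mc)\|_{L^1}^2\le2\|\sigma\|_{L^\infty}D(f)$. Hence
\begin{equation}\label{coll0}
\sigma(f_n-\rho_n\Mc)\to0\quad\text{in }L^1_{loc}(\R;L^1(\T^d\times\R^d)).
\end{equation}

(a.) Let $\mathcal G$ be the Green function of $-\Delta$ on $\T^d$, so that $\na\mathcal G\in L^1$. The fields $\na\phi(t)=\gamma\na\mathcal G*\rho(t)$ lie in a compact subset of $L^1$. They are bounded in $L^2$, so they lie in a compact subset of $L^p$. Since $\pa_t\phi=-\gamma\dv(\mathcal G*j)$, the map $t\mapsto\phi(t)$ is Lipschitz with values in $L^1$. These two facts make $t\mapsto\na\phi(t)$ uniformly continuous with values in $L^p$, and Ascoli's theorem applies. Finally $\pa_t\phi_*=-\gamma\dv(\mathcal G*j_*)$ belongs to $L^\infty(\R;L^1)$.

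(b.) By \eqref{renorm} and Theorem~\ref{thm-av}, the averages $\int\beta(f_n)\zeta(v)\,dv$ are relatively compact in $L^1_{loc}$ for $\zeta\in C_c^\infty$. By \eqref{apriori}, suitable choices of $\beta$ and $\zeta$ make these averages approximate $\rho_n$ in $L^1$, uniformly in $n$ and $t$. Thus $\rho_n\to\rho_*$ strongly. By \eqref{coll0}, $f_n\to\rho_*\Mc$ locally in measure on $\R\times\omega\times\R^d$, and therefore in $L^1$ by \eqref{apriori}. It follows that $j_*=0$ on $\R\times\omega$, and the continuity equation gives $\pa_t\rho_*=0$ there.

(c.) If $\beta(0)=0$, then $\beta(f_n)=\int_0^\infty\beta'(\lambda)\one_{\lambda<f_n}\,d\lambda$. We pass to the limit in \eqref{renorm}, using \eqref{coll0} and the strong convergence of the fields. Since $\beta'\in C_c(0,\infty)$ is arbitrary, we obtain the equation in \eqref{eq-chi}. The value of $\chi$ on $\omega$ follows from (b.) and the identity $\int_0^\infty|\one_{\lambda<a}-\one_{\lambda<b}|\,d\lambda=|a-b|$.
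\end{proof}

\section{Unique continuation and relaxation}

\subsection{A unique continuation property}
The next statement does not use the Poisson equation.

\begin{prop}\label{prop-UC}
Let $U\in W^{1,1}_{loc}(\R\times\T^d)$, and let $\rho_*$ be a finite nonnegative measurable function on $\R\times\omega$. Assume that \eqref{eq-chi} has a bounded solution $\chi$. Then there is a measurable function $\mu:\R\to[-\infty,+\infty)$ such that
\begin{equation}\label{boltz}
\rho_*(t,x)=e^{\mu(t)-U(t,x)}\quad\text{a.e. on }\R\times\omega .
\end{equation}
If $\mu$ is finite almost everywhere, then $\pa_t\widehat U(t,k)=0$ for all nonzero $k\notin\Kc$.
\end{prop}

\begin{proof}
\emph{Step 1. A change of variable.}
Let $\mathsf T=\pa_t+v\cdot\na_x-\na_xU\cdot\na_v$, and set
\[
\tilde\chi(t,x,v,\ell)=\chi\big(t,x,v,\Mc(v)e^{\ell-U(t,x)}\big),\qquad\ell\in\R .
\]
We claim that for all $\varphi\in C_c^\infty(\R\times\T^d\times\R^d\times\R)$,
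\begin{equation}\label{eq-tchi}
\int\tilde\chi\,\big(\mathsf T\varphi+\pa_tU\,\pa_\ell\varphi\big)\,dt\,dx\,dv\,d\ell=0 .
\end{equation}
Since $\lambda$ is a parameter in \eqref{eq-chi}, we may use $s=\log\lambda$ in its place. Take smooth functions $U_i$ converging to $U$ in $W^{1,1}_{loc}$ and almost everywhere. We test \eqref{eq-chi} against $\varphi(t,x,v,s-\log\Mc+U_i)$. The image of this function under $\mathsf T$ is
\[
\Big[\mathsf T\varphi+\big(\pa_tU_i+v\cdot\na_x(U_i-U)\big)\pa_\ell\varphi\Big](t,x,v,s-\log\Mc+U_i).
\]
By continuity of translations in $L^1(ds)$ and dominated convergence, this tends in $L^1$ to the same expression with $U$ in place of $U_i$. This proves \eqref{eq-tchi}. Note also that
\begin{equation}\label{onomega}
\tilde\chi=\one_{\ell<\mu(t,x)}\ \text{ for }x\in\omega,\qquad\text{where }\mu(t,x):=\log\rho_*(t,x)+U(t,x).
\end{equation}

\emph{Step 2. Fast beams.}
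Fix $\theta\in\R^d\setminus\{0\}$. For $R>0$, let $\chi_R(t,x,u,\ell)=\tilde\chi(t,x,R\theta+u,\ell)$. Then \eqref{eq-tchi} reads
\begin{equation}\label{eq-beam}
\int\chi_R\,\big(R\,\theta\cdot\na_x\varphi+\mathsf L\varphi\big)=0,\qquad
\mathsf L=\pa_t+u\cdot\na_x-\na_xU\cdot\na_u+\pa_tU\,\pa_\ell .
\end{equation}
Here $\mathsf L\varphi\in L^1$ does not depend on $R$. Let $\chi_\infty$ be a weak-$\star$ limit point of $\chi_R$ as $R\to+\infty$. Dividing \eqref{eq-beam} by $R$, we find
\begin{equation}\label{inv}
\theta\cdot\na_x\chi_\infty=0 .
\end{equation}
Using in \eqref{eq-beam} only test functions that are invariant in the direction $\theta$, we find
\begin{equation}\label{second}
\int\chi_\infty\,\mathsf L\varphi=0\quad\text{whenever }\theta\cdot\na_x\varphi=0 .
\end{equation}
Moreover $\chi_\infty$ satisfies \eqref{onomega}, whose right-hand side does not depend on the velocity.

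\emph{Step 3. An irrational beam.}
Choose $\theta$ orthogonal to no nonzero integer vector. By \eqref{inv}, $\chi_\infty$ does not depend on $x$. By \eqref{onomega}, $\mu(t,x)$ does not depend on $x\in\omega$. This is \eqref{boltz}.

\emph{Step 4. A beam along the wave fronts.}
Let $k\notin\Kc$ be nonzero, and let $k_0$ be a primitive vector parallel to $k$. Since $d\ge2$, there is $\theta\ne0$ such that the integer vectors orthogonal to $\theta$ are exactly the multiples of $k_0$. By \eqref{inv}, $\chi_\infty$ depends on $x$ only through $k_0\cdot x\in\T$. Since $k\notin\Kc$, the map $x\mapsto k_0\cdot x$ sends the open set $\omega$ onto $\T$. Hence \eqref{onomega} propagates to the whole torus:
\[
\chi_\infty=\one_{\ell<\mu(t)}\quad\text{a.e. on }\R\times\T^d\times\R^d\times\R .
\]
We apply \eqref{second} to $\varphi=e^{-2\pi ik\cdot x}a(t,\ell)\,b(u)$, with $\int b=1$. The terms coming from $\pa_t$ and $u\cdot\na_x$ vanish on integration in $x$. The term coming from $\na_xU\cdot\na_u$ vanishes on integration in $u$. If $\mu$ is finite almost everywhere, what remains is
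\[
\int_\R\pa_t\widehat U(t,k)\,a(t,\mu(t))\,dt=0 .
\]
Take $a(t,\ell)=a_0(t)\zeta(\ell/L)$ with $\zeta(0)=1$, and let $L\to+\infty$. Since $a_0\in C_c^\infty(\R)$ is arbitrary, $\pa_t\widehat U(\cdot,k)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-large}}
The convergences are those of Lemma~\ref{lem-comp}. The same lemma shows that Proposition~\ref{prop-UC} applies with $U=V+\phi_*$. Since $\rho_*$ does not depend on time in $\omega$, \eqref{boltz} leaves two cases. Either $\mu=-\infty$ almost everywhere, and $\rho_*=0$ on $\R\times\omega$, or $\mu$ is finite almost everywhere.

By Jensen's inequality, $\Fc(\rho\Mc)\le\Fc(f)$. Lower semicontinuity then gives $\Fc(\rho_*(t)\Mc)\le\Fc(f_0)$ for almost every $t$. The first case is therefore excluded if $\Fc(f_0)<\Fc_\omega$.

In the second case, $\pa_t\widehat\phi_*(t,k)=0$ for nonzero $k\notin\Kc$. The Poisson equation and the conservation of mass give (i.). Under HCC, $\phi_*$ and $\rho_*$ do not depend on time, so $\mu$ is constant by \eqref{boltz}. This gives the limit of $f_n$ on $\omega$, with $c=e^\mu$.

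It remains to produce the steady state. Let $\bar\chi$ be a weak-$\star$ limit point of $T^{-1}\int_0^T\chi\,dt$ as $T\to+\infty$. It solves $v\cdot\na_x\bar\chi=\na_xU\cdot\na_v\bar\chi$, and equals $\one_{\lambda<\rho_*\Mc}$ on $\omega$. By \eqref{apriori}, the integral of $(|v|^2+\log_+\lambda)\one_{\lambda<f}$ in $(x,v,\lambda)$ is bounded uniformly in time. No mass is thus lost in either of the two weak limits, and $\iint\bar\chi\,dv\,d\lambda=\rho_*$. The function $\int_0^\infty\bar\chi\,d\lambda$ is the increasing limit of the bounded solutions $\int_0^N\bar\chi\,d\lambda$. It is the required steady state. \qed

\part{Stability of the Maxwellian}\label{part-small}

In this part $V=0$. We write $\|\cdot\|$ for the norm of $C(\T^d)$ and for the corresponding operator norm.

\section{Preliminary results}

In this section and the next, $\omega$ satisfies $(\mathrm C_{m-1})$ with $2\le m\le d$.

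\subsection{Averages of $\sigma$ along lines}
Sorting directions by their resonances is a standard device for damping problems on tori; see for instance \cite{AL}.

\begin{lem}\label{lem-geo}
There are constants $c,B>0$ and a finite union $\mathcal E$ of linear subspaces of $\R^d$, each of codimension at least $m$, such that for all $x$,
\[
\int_0^t\sigma(x-sv)\,ds\ge ct\qquad\text{whenever }t\dist(v,\mathcal E)\ge B .
\]
\end{lem}

\begin{proof}
For a subspace $L\subset\R^d$ spanned by integer vectors, let $P_L$ be the average along the closed subtorus directed by $L^\perp$. It is a contraction of $C(\T^d)$ that keeps exactly the frequencies lying in $L$. We claim that
\[
3c:=\inf_{\dim L\le m-1}\ \min_xP_L\sigma(x)>0 .
\]
Otherwise $P_{L_n}\sigma(x_n)\to0$ for some $L_n$ and some $x_n\to x$. By a diagonal extraction, $\one_{L_n}(k)$ converges for every $k\in\Z^d$. Let $L$ be spanned by the vectors $k$ for which the limit is one. Then $L\subset L_n$ for large $n$, so $\dim L\le m-1$ and $\one_{L_n}\to\one_L$ on $\Z^d$. Hence $P_{L_n}\to P_L$ on trigonometric polynomials, and by density on $\sigma$. We obtain $P_L\sigma(x)=0$. The flat $x+L^\perp$, of codimension at most $m-1$, then misses $\omega$. This contradicts $(\mathrm C_{m-1})$.

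Let $p$ be a real trigonometric polynomial with $\|p-\sigma\|\le c/2$, and let $F$ be its set of frequencies. Let $\mathcal E$ be the union of $\{0\}$ and of the spaces $L^\perp$, where $L$ is spanned by elements of $F$ and $\dim L\ge m$. Set $B_0=c^{-1}\sum_k|\widehat p(k)|$. Given $t$ and $v$, let $L$ be spanned by the $k\in F$ such that $t|k\cdot v|\le B_0$.

If $\dim L\ge m$, then $t\dist(v,L^\perp)\le C_FB_0$. This case is excluded by taking $B>C_FB_0$. Otherwise $P_Lp\ge5c/2$. Every frequency of $p-P_Lp$ satisfies $t|k\cdot v|>B_0$, so the mean value of $(p-P_Lp)(x-sv)$ over $s\in[0,t]$ is at most $c$ in modulus. The mean value of $\sigma$ is therefore at least $5c/2-c-c/2=c$.
\end{proof}

We shall combine this lemma with the elementary bound, valid for any fixed $c',B'>0$,
\begin{equation}\label{measure}
\int_{\R^d}\big(e^{-c't}+\one_{t\dist(v,\mathcal E)\le B'}\big)\langle v\rangle^{-d-2}\,dv\le C(1+t)^{-m}.
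\end{equation}

\subsection{The linearized problem}
For $p\in C(\T^d)$, let $\Pi p=p-\int p$ and $\Es p=-\gamma\na(-\Delta)^{-1}\Pi p$. Both operators are bounded for the uniform norm. Let $X_0$ be the range of $\Pi$; functions are complex valued in this paragraph. We define
\begin{equation}\label{defK}
K(t)p(x)=\int_{\R^d}e^{-\int_0^t\sigma(x-sv)\,ds}\,\big[\sigma p+v\cdot\Es p\big](x-tv)\,\Mc(v)\,dv .
\end{equation}
By Lemma~\ref{lem-geo} and \eqref{measure}, $\|K(t)\|\le C(1+t)^{-m}$.

\begin{prop}\label{prop-lin}
There is $C_0>0$ such that, for all $T>0$ and all $u\in C([0,T];X_0)$,
\[
\sup_{t\le T}\|u(t)\|\le C_0\sup_{t\le T}\Big\|u(t)-\int_0^t\Pi K(t-s)u(s)\,ds\Big\| .
\]
\end{prop}

\begin{proof}
The substitution $y=x-tv$ writes $K(t)p$ as integrals of $\sigma p$ and $\Es p$ against kernels in $L^1(\R^d_y)$. These kernels depend continuously, in $L^1$, on $t>0$ and $x$. Thus $K(t)$ is compact and norm continuous for $t>0$. Since $m\ge2$, it is integrable in time, and $\widehat K(\lambda)=\int_0^\infty e^{-\lambda t}K(t)\,dt$ is compact for $\re\lambda\ge0$. By Theorem~\ref{thm-PW} and the Fredholm alternative, it suffices to prove that
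\[
p\in X_0,\quad\re\lambda\ge0,\quad\Pi\widehat K(\lambda)p=p\qquad\Longrightarrow\qquad p=0 .
\]
Write $\Es p=-\na\phi$, so that $\widehat\phi(k)=\gamma\widehat p(k)/(4\pi^2|k|^2)$. For $\re z\ge0$, set
\[
G_z(x,v)=\int_0^\infty e^{-zt-\int_0^t\sigma(x-sv)ds}\,\big[\sigma p+v\cdot\Es p\big](x-tv)\,\Mc(v)\,dt .
\]
By Lemma~\ref{lem-geo} and \eqref{measure}, the functions $\langle v\rangle G_z$ have a common integrable majorant. They satisfy
\begin{equation}\label{eqG}
(z+v\cdot\na_x+\sigma)G_z=(\sigma p-v\cdot\na\phi)\Mc .
\end{equation}
Let $p_z=\int G_z\,dv=\widehat K(z)p$ and $j_z=\int vG_z\,dv$. Integrating \eqref{eqG} in $v$ gives
\begin{equation}\label{cont}
zp_z+\dv j_z=\sigma(p-p_z).
\end{equation}
By assumption $p_\lambda=p+a$ for some constant $a$. Integrating \eqref{cont} over $\T^d$ yields $a(\lambda+\int\sigma)=0$. Hence $a=0$ and $p_\lambda=p$.

For $\re z>0$ we have $|G_z|\le C_z\langle v\rangle\Mc$, so we may multiply \eqref{eqG} by $\overline{G_z}/\Mc$ and integrate. Using \eqref{cont}, we get
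\[
\iint(\re z+\sigma)\frac{|G_z|^2}\Mc=\re\int\Big(\sigma p\,\overline{p_z}+\phi\,\overline{\big(\sigma(p-p_z)-zp_z\big)}\Big).
\]
Let $z\to\lambda$ from the right, and write $G=G_\lambda$. We use Fatou's lemma and the identity
\[
\int\frac{|G|^2}{\Mc}\,dv=|p|^2+\int\frac{|G-p\Mc|^2}{\Mc}\,dv,
\]
and obtain
\[
\re\lambda\sum_{k\ne0}\Big(1+\frac\gamma{4\pi^2|k|^2}\Big)|\widehat p(k)|^2+\iint\sigma\,\frac{|G-p\Mc|^2}\Mc\le0 .
\]
If $\re\lambda>0$, Assumption {\bf A2} gives $p=0$.

If $\lambda=i\tau$, we find $\sigma G=\sigma p\Mc$. The collision terms then cancel in \eqref{eqG}, which becomes
\[
(\tau+2\pi k\cdot v)\,\widehat G(k,v)=-2\pi k\cdot v\ \widehat\phi(k)\,\Mc(v).
\]
Let $k\ne0$. If $\tau\ne0$, the function $k\cdot v/(\tau+2\pi k\cdot v)$ is not locally integrable, whereas $\widehat G(k,\cdot)\in L^1$. This forces $\widehat\phi(k)=0$, and so $\widehat p(k)=0$ because $\gamma\neq0$. If $\tau=0$, then $\widehat G(k,\cdot)=-\widehat\phi(k)\Mc$. Integrating in $v$ gives $\widehat p(k)=-\widehat\phi(k)$, and {\bf A2} yields $\widehat p(k)=0$ again.
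\end{proof}

\section{Sufficiency of the Hyperplane Control Condition}

We prove Theorem~\ref{thm-stab}. With $g=f-\Mc$, $n=\rho-1$ and $E=\Es n$, the system reads
\begin{equation}\label{eqg}
(\pa_t+v\cdot\na_x+E\cdot\na_v+\sigma)g=(\sigma n+v\cdot E)\Mc .
\end{equation}
Let $y(t)=e+\|g(t)\|_*+\|\na_{x,v}g(t)\|_*$. The relaxation operator is bounded for these norms. As for the Vlasov--Poisson system, iteration along characteristics therefore gives a unique maximal solution, which continues as long as $y$ stays bounded. Conservation of mass gives $n(t)\in X_0$.

We argue by continuity. Assume that $\eps\le1$ and that, on some interval $[0,T]$,
\begin{equation}\label{boot}
\|n(t)\|\le a(t):=\eta(1+t)^{-2},
\end{equation}
where $\eta\in(0,1)$ is small and will be chosen last. Constants written $C$ do not depend on $T$, $\eta$, $\eps$ or $\Lambda$.

\subsection{The field is small in Lipschitz norm}
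Differentiating \eqref{eqg} and integrating along characteristics, we obtain
\[
y(t)\le z(t):=y(0)+C\int_0^t\big(1+\|\na E(s)\|\big)\,y(s)\,ds .
\]
Since $\|\na n\|_{L^\infty}\le Cy$, splitting $n$ at frequency $y/a$ gives the classical bound $\|\na E\|\le Ca\log(y/a)$. Thus
\[
(\log z)'\le C+Ca\log z .
\]
The function $a$ is integrable, so Gronwall's lemma gives $\log y(t)\le C_\Lambda(1+t)$. In particular the solution continues as long as \eqref{boot} holds. Inserting this exponential bound in the logarithmic estimate, we find
\begin{equation}\label{kappa}
\|E(t)\|+\|\na E(t)\|\le C_\Lambda\,a(t)\Big(1+t+\log\frac1{a(t)}\Big)\le\kappa:=C'_\Lambda\sqrt\eta .
\end{equation}

\subsection{Few particles avoid collisions}
Fix $(t,x,v)$. Let $(X(s),\Xi(s))$ be the characteristic of $E$ passing through $(x,v)$ at time $t$, lifted to $\R^d\times\R^d$. Set
\[
\Sigma(s)=\int_s^t\sigma(X(\tau))\,d\tau,\qquad r=t-s .
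\]
By \eqref{boot}, $|\Xi(s)-v|\le C\eta$. On the second half of $[s,t]$, the field is at most $C\eta(1+t)^{-2}$. Therefore
\[
|X(\tau)-x+(t-\tau)v|\le C\eta\,\frac{r^2}{(1+t)^2}\le C\eta\qquad\text{for }t-\frac r2\le\tau\le t .
\]
Lemma~\ref{lem-geo} and the Lipschitz bound on $\sigma$ show that, if $\eta$ is small and $r\dist(v,\mathcal E)\ge2B$,
\[
\Sigma(s)\ge\frac{cr}2-C\eta r\ge\frac{cr}4 .
\]
Together with \eqref{measure}, this gives, uniformly in $x$ and in $0\le s\le t\le T$,
\begin{equation}\label{survival}
\int_{\R^d}e^{-\Sigma(s)}\langle\Xi(s)\rangle^{-d-2}\,dv\le C(1+t-s)^{-m}.
\end{equation}

Duhamel's formula reads
\begin{equation}\label{duhamel}
g(t,x,v)=e^{-\Sigma(0)}g_0(X(0),\Xi(0))+\int_0^te^{-\Sigma(s)}\big[\sigma n+\Xi(s)\cdot E\big](s,X(s))\,\Mc(\Xi(s))\,ds .
\end{equation}
Integrating in $v$, we obtain
\begin{equation}\label{volterra}
n(t)=n^0(t)+\int_0^tK_E(t,s)\,n(s)\,ds,
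\end{equation}
where $n^0$ is the contribution of $g_0$ and
\[
K_E(t,s)p(x)=\int_{\R^d}e^{-\Sigma(s)}\big[\sigma p+\Xi(s)\cdot\Es p\big](X(s))\,\Mc(\Xi(s))\,dv .
\]
By \eqref{survival},
\begin{equation}\label{far}
\|n^0(t)\|\le C\eps(1+t)^{-m},\qquad\|K_E(t,s)\|\le C(1+t-s)^{-m}.
\end{equation}

\subsection{Comparison with the linearized kernel}
Fix $A\ge1$. We claim that, if $\kappa$ is small enough depending on $A$,
\begin{equation}\label{near}
\|K_E(t,s)-K(t-s)\|\le C_A\,\kappa\qquad\text{for }0<t-s\le A .
\end{equation}
Indeed, let
\[
\Theta(v)=\frac{x-X(s)}r=v-\frac1r\int_s^t(\tau-s)E(\tau,X(\tau))\,d\tau .
\]
By \eqref{kappa} and Gronwall's lemma, $|D_vX(\tau)|\le2(t-\tau)$ on $[s,t]$. Hence $|\Theta(v)-v|\le\kappa A$ and $|D\Theta-I|\le\kappa A^2$, and $\Theta$ is a diffeomorphism of $\R^d$.

We change variables to $u=\Theta(v)$ in $K_E(t,s)p$. Then $X(s)=x-ru$, so that $p$ and $\Es p$ are evaluated at exactly the same point as in \eqref{defK}. The Jacobian differs from $1$ by at most $C_A\kappa$. The same bound holds for $\Xi(s)-u$ and for $\Sigma(s)-\int_0^r\sigma(x-\tau u)\,d\tau$. Since $\Mc$ and $\na\Mc$ decay rapidly, \eqref{near} follows.

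\subsection{End of the proof}
For $\delta\in(0,1)$, let $w(t)=(1+\delta t)^m$ and $u=wn$. Applying $\Pi$ to \eqref{volterra}, we get
\[
u(t)-\int_0^t\Pi K(t-s)u(s)\,ds=w(t)\,\Pi n^0(t)+\int_0^t\Pi N(t,s)u(s)\,ds,
\]
where
\[
N(t,s)=\frac{w(t)}{w(s)}K_E(t,s)-K(t-s).
\]
We estimate $\int_0^t\|N(t,s)\|\,ds$ on three regions.
\begin{itemize}
\item If $t-s\le A$, then \eqref{near} gives $\|N(t,s)\|\le C_A(\kappa+\delta)$.
\item If $t-s>A$ and $s\ge t/2$, then $w(t)\le2^mw(s)$. By \eqref{far}, this region contributes at most $CA^{1-m}$.
\item If $t-s>A$ and $s<t/2$, then $t>A$. By \eqref{far}, this region contributes at most
\[
C\,\frac{w(t)}{(1+t)^m}\int_0^t\frac{ds}{w(s)}\le C(t^{-m}+\delta^m)\min(t,\delta^{-1})\le C(A^{1-m}+\delta^{m-1}).
\]
\end{itemize}
Recall that $m\ge2$ and $\|\Pi\|\le2$. We choose first $A$ large, then $\delta$ small, and finally $\eta$ small depending also on $\Lambda$, so that
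\[
\int_0^t\|\Pi N(t,s)\|\,ds\le\frac1{2C_0}\qquad\text{for all }t\le T .
\]
Proposition~\ref{prop-lin} and \eqref{far} then give $\sup_{t\le T}\|u(t)\|\le C\eps$. Since $\delta$ is now fixed,
\begin{equation}\label{decay}
\|n(t)\|\le C\eps(1+t)^{-m}\qquad\text{on }[0,T].
\end{equation}
If $C\eps_0\le\eta/2$, then \eqref{boot} holds strictly at $t=0$, and \eqref{decay} improves it on $[0,T]$. The solution is therefore global and satisfies \eqref{decay} for all times.

We finally return to \eqref{duhamel}. The source is integrable in time, which gives $\|g(t)\|_*\le C\eps$. Taking absolute values, integrating in $v$ and using \eqref{survival}, we find
\[
\int|g(t,x,v)|\,dv\le\frac{C\eps}{(1+t)^m}+\int_0^t\frac{C\eps\,ds}{(1+t-s)^m(1+s)^m}\le\frac{C\eps}{(1+t)^m}.
\]
This concludes the proof of Theorem~\ref{thm-stab}. \qed

\section{Necessity of the Hyperplane Control Condition}

We prove Theorem~\ref{thm-unstab}. Let $\{k\cdot x=c\}$, with $k$ primitive, be a hyperplane at positive distance from $\omega$. The coordinate $y=(k\cdot x-c)/|k|$ is defined modulo $L=1/|k|\le1$, and $\sigma=0$ for $|y|\le a$, for some $a\in(0,L/2)$. We write $v=(v_y,v')$, and denote by $\Mc'(v')$ the Maxwellian in the $d-1$ transverse variables.

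\smallskip
\emph{Step 1. The potential.}
Let $\Psi$ solve
\[
-\Psi''=\gamma\,\frac{e^{-\delta^2\Psi}-1}{\delta^2},\qquad\Psi(L/2)=-\operatorname{sgn}\gamma,\qquad\Psi'(L/2)=0 .
\]
It depends smoothly on $\delta$, up to $\delta=0$. For $\delta=0$,
\[
\Psi(y)=-\cosh\big(\sqrt\gamma\,(y-L/2)\big)\ \text{ if }\gamma>0,\qquad
\Psi(y)=\cos\big(\sqrt{|\gamma|}\,(y-L/2)\big)\ \text{ if }\gamma<0 .
\]
In the second case {\bf A2} gives $\sqrt{|\gamma|}\,L/2<\pi$. So in both cases $\Psi'>0$ on $[0,L/2)$ and $\Psi''(L/2)<0$. These properties persist for small $\delta$.

Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to one near $0$ and supported in $[0,a/2)$. Let $\Phi$ be the even $L$-periodic function that equals $\Psi$ on $[a/2,L/2]$ and satisfies
\[
\Phi'=\zeta y+(1-\zeta)\Psi'\quad\text{on }[0,L/2].
\]
It is smooth, increasing on $[0,L/2]$, and equal to $\Phi(0)+y^2/2$ near $0$. We may therefore define a function $R$ by
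\begin{equation}\label{defR}
R(\Phi(y))=-\frac{\Phi''(y)}\gamma-\frac{e^{-\delta^2\Phi(y)}-1}{\delta^2}.
\end{equation}
It vanishes on $[\Phi(a/2),\Phi(L/2)]$, and we extend it by zero to the right. It is smooth up to the endpoint $\Phi(0)$, because $\Phi''$ is constant near $0$. Its derivatives are bounded uniformly in $\delta$.

\smallskip
\emph{Step 2. The trapped particles.}
For $h\ge\Phi(0)$, set
\[
G(h)=-\frac1{2\pi}\int_\R R'(h+u^2/2)\,du .
\]
This function is smooth and vanishes for $h\ge\Phi(a/2)$. Polar coordinates in the plane give
\[
\int_\R G(h+u^2/2)\,du=-\int_0^\infty R'(h+r)\,dr=R(h).
\]
We define $\phi=\delta^2\Phi(y)$ and
\[
f_\delta=e^{-\phi}\Mc(v)+\delta\,G\Big(\frac{v_y^2/2+\phi}{\delta^2}\Big)\Mc'(v').
\]
This is a function of $v_y^2/2+\phi$ and $v'$, so it solves the stationary Vlasov equation with potential $\phi$. Its density is $\rho=e^{-\phi}+\delta^2R(\Phi)$, and \eqref{defR} is exactly the equation $-\phi''=\gamma(\rho-1)$. Integrating this equation shows that the mass is one. The mean value of $\phi$ plays no role in the force.

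The second term of $f_\delta$ is supported in $\{|y|\le a/2,\ |v_y|\le C\delta\}$. Hence $f_\delta=\rho\Mc$ on $\omega$, and the collision term vanishes identically. Positivity for small $\delta$, and the two bounds of the theorem, can be read on the formula. The field $-\delta^2\Phi'$ is not zero. \qed

\section{Remarks on lower bounds for the rate}\label{sec-lower}

As in the linear case \cite{BS2,HKL}, the particles that have not yet collided give a lower bound.

\begin{prop}
In the setting of Theorem~\ref{thm-stab}, assume that some flat of codimension $m$ lies at positive distance from $\omega$. There are $c>0$ and a smooth function $h$ of mean zero such that, for small $\eps>0$, the solution with datum $(1+\eps h(x))\Mc$ satisfies
\[
\|f(t)-\Mc\|_{L^1}\ge c\,\eps\,t^{-m}.
\]
This holds for all $t\ge1$ if $m\ge3$, and for $1\le t\le e^{c/\eps}$ if $m=2$.
\end{prop}

\begin{proof}
Choose $r>0$ such that the $r$-neighborhood of the flat misses $\omega$, and take $h=1$ on this neighborhood. Let $c_1>0$ be small. Consider the points $(x,v)$ such that $x$ is within $r/4$ of the flat, $|v|\le c_1$, and the component of $v$ normal to the flat is at most $r/(4t)$. They form a set of measure at least $c\,t^{-m}$.

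By \eqref{rate}, the backward characteristic from $(t,x,v)$ deviates from a straight line by at most $\int_0^ts\|E(s)\|\,ds$. In the stated range of times this is less than $r/2$. The characteristic thus stays in the neighborhood, and $f(t,x,v)=(1+\eps)\Mc(\Xi(0))$. Since $|\Xi(0)-v|\le C\eps$, we have $\Mc(\Xi(0))\ge(1-C\eps(c_1+\eps))\Mc(v)$. For $c_1$ and $\eps$ small, $f(t)-\Mc\ge\eps\Mc/2$ on the whole set.
\end{proof}

\part*{Appendices}
\appendix

\section{Two classical results}\label{app-tools}

The first is a form of the velocity averaging lemma of DiPerna, Lions and Meyer \cite{DLM}. It follows from their $L^p$ result and the local embedding of $L^1$ into $W^{-s,p}$, for $s\in(0,1)$ and $p>1$ close to one.

\begin{thm}\label{thm-av}
Let $(g_n)$ be bounded in $L^\infty(\R\times\T^d\times\R^d)$, with $(\pa_t+v\cdot\na_x)g_n=\dv_vh_n+h_n'$, where $(h_n)$ and $(h'_n)$ are bounded in $L^1_{loc}$. Then for every $\zeta\in C_c^\infty(\R^d)$, the sequence $\int g_n\zeta\,dv$ is relatively compact in $L^1_{loc}(\R\times\T^d)$.
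\end{thm}

The second is the operator-valued Paley--Wiener theorem \cite[Theorem 0.7]{Pru}.

\begin{thm}\label{thm-PW}
Let $X$ be a complex Banach space and let $K\in L^1(\R^+;\mathcal B(X))$. Assume that $I-\widehat K(\lambda)$ is invertible for all $\re\lambda\ge0$. Then there is $\mathcal R\in L^1(\R^+;\mathcal B(X))$ such that $\mathcal R=K+K*\mathcal R=K+\mathcal R*K$. In particular, $u-K*u=h$ implies $u=h+\mathcal R*h$.
\end{thm}

\section{Existence of free energy solutions}\label{app-ex}

Theorem~\ref{thm-large} applies to any solution in the sense of Definition~\ref{def-sol}, however it is obtained. We recall the usual construction, which goes back to DiPerna and Lions; see \cite{MT} for the semiconductor Boltzmann--Poisson system. It does not require $\sigma$ to be positive.

Replace $\mathcal G$ by $\mathcal G*\zeta_i*\zeta_i$, where $\zeta_i$ is an even mollifier. The force is then Lipschitz. There is a global solution $f^i$ with datum $f_0$, and it satisfies the corresponding free energy inequality. As in Lemma~\ref{lem-comp}, a subsequence of $f^i$ converges weakly in $L^1$ to some $f$, and the fields converge strongly. Properties (1) and (2) of Definition~\ref{def-sol} pass to the limit, the first one by convexity.

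For (3), let $\beta_N(s)=N\beta_1(s/N)$, where $\beta_1$ is smooth, concave, equal to $s$ for $s\le1$ and constant for large $s$. A weak limit $F_N$ of $\beta_N(f^i)$ is a bounded solution of the limiting transport equation, with an integrable source $S_N$. By equi-integrability, $F_N\to f$ and $S_N\to\sigma(\rho\Mc-f)$ in $L^1$ as $N\to\infty$. Since $\rho$ is bounded in $L\log L$, the field is bounded in $W^{1,1}$. The renormalization theorem of \cite{DL} therefore applies to $F_N$: the image of $\beta(F_N)$ under the transport operator is $\beta'(F_N)S_N$. Letting $N\to\infty$ gives \eqref{renorm}.

\end{document}
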